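\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Yim}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\tn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[The kernel of the $t$-analogs of screening operators]{A short computation of the kernel of the $t$-analogs of screening operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez proved that the kernels of his $t$-analogs of screening operators are the modules used by Nakajima to characterize $q,t$-characters. We give a short direct proof, in all types. One inclusion is a term-by-term cancellation. The other comes from a single choice: in an element of the $i$-th kernel, a monomial for which the absolute values of the exponents of the $Y_{i,a}$ are lexicographically maximal is $i$-dominant. The same argument, read at $t=1$, gives the kernel of the Frenkel--Reshetikhin operators.
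\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Glie$ is a simple Lie algebra with set of nodes $I$, and $q$ is a nonzero complex number of infinite multiplicative order.

The characters of finite dimensional $\Glie$-modules span the invariants of the Weyl group. For the quantum affine algebra $U_q(\hat\Glie)$, Frenkel and Reshetikhin \cite{FR} introduced the $q$-character map $\chi_q$, with values in $\Yim=\ZZ[Y_{j,a}^{\pm1}]_{j\in I,a\in\CC^*}$, and screening operators $S_i$ which take over the role of the simple reflections:
$$\Ima(\chi_q)=\bigcap_{i\in I}\Ker(S_i).$$
This was proved in \cite{FR} for $sl_2$ and by Frenkel and Mukhin \cite{FM} in general. One ingredient is the description of each kernel \cite[Proposition 5.2]{FM}:
$$\Ker(S_i)=\KK_i=\ZZ[Y_{j,a}^{\pm1}]_{j\neq i,\,a\in\CC^*}\,[Y_{i,a}(1+A_{i,aq_i}^{-1})]_{a\in\CC^*}.$$

Nakajima's $q,t$-characters \cite{N1}, \cite{N2} take values in rings $\hat\Yim_t$ and $\Yim_t$, where $\KK_i$ is replaced by modules $\hat\KK_{t,i}$ and $\KK_{t,i}$ defined with Gaussian binomial coefficients. Hernandez \cite{H1} constructed operators $\hat S_{t,i}$ and $S_{t,i}$ on these rings, for any $\Glie$. His main result is
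$$\Ker(\hat S_{t,i})=\hat\KK_{t,i},\qquad \Ker(S_{t,i})=\KK_{t,i}$$
(Theorems 2 and 3 of the arXiv version of \cite{H1}).

In \cite{H1}, the inclusion $\hat\KK_{t,i}\subset\Ker(\hat S_{t,i})$ is obtained from a twisted product, a bimodule structure, a factorization of the generators of $\hat\KK_{t,i}$ and a reduction to $sl_2$. The reverse inclusion is reduced to the existence of an $i$-dominant monomial in every nonzero element of the kernel. This is shown by taking a minimal counterexample and constructing two nested sequences of monomials. For $\Yim_t$, the proof given in detail is an induction on powers of $t-1$ which uses the theorem of Frenkel and Mukhin. The later papers \cite[Section 4]{H2} and \cite[Section 4]{H3} work in a non-commutative ring, and rely on the argument of \cite{H1} for the reverse inclusion.

In this paper the three equalities above are proved together, from the definitions alone (Theorem \ref{main}). We keep two ideas of \cite{H1}: the reduction to the existence of an $i$-dominant monomial, and the observation that a term can only cancel against its successive shifts. Looking at an extreme spectral parameter goes back to \cite{FR} and \cite{FM}. The point which we have not found in the literature is that a dominant monomial can be designated in one step, by comparing the \emph{absolute values} of the exponents lexicographically. For the other inclusion a direct computation suffices, so no twisted product, Leibniz rule or specialization is needed.

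Section \ref{rappels} recalls the definitions. Section \ref{noyau} contains the whole proof. Section \ref{compl} derives the two complements stated in \cite{H1}: the kernel of the renormalized operators $S'_{t,i}$, and the image of the $q,t$-character map in type $ADE$. Only the last of these uses an outside result, namely Nakajima's existence theorem for $q,t$-characters.

\section{Reminders}\label{rappels}

\subsection{The rings $\Yim$, $\Yim_t$ and $\hat\Yim_t$ \cite{FR}, \cite{N2}}

Let $C$ be the Cartan matrix of $\Glie$, and let $q_j$ be the positive power of $q$ attached to $j\in I$ in \cite{FR}. Put
$$\Yim_t=\Yim[t^{\pm1}],\qquad \hat\Yim_t=\ZZ[t^{\pm1}][V_{j,a},W_{j,a}]_{j\in I,\,a\in\CC^*},$$
$$A_{j,a}=Y_{j,aq_j^{-1}}Y_{j,aq_j}\prod_{k:\,C_{k,j}<0}\ \ \prod_{s=C_{k,j}+1,\,C_{k,j}+3,\dots,\,-C_{k,j}-1}Y_{k,aq^s}^{-1}.$$
Let $\hat\Pi_t:\hat\Yim_t\to\Yim_t$ be the $\ZZ[t^{\pm1}]$-algebra map with $W_{j,a}\mapsto Y_{j,a}$ and $V_{j,a}\mapsto A_{j,a}^{-1}$. Monomials never include a power of $t$. For a monomial $m$, let $u_{j,a}(m)$ be the exponent of $Y_{j,a}$ in $m$, or in $\hat\Pi_t(m)$ if $m\in\hat\Yim_t$.

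Fix $i\in I$. We treat three cases at once, with the following dictionary. The last two columns are defined below.
$$\begin{array}{c|c|c|c|c}
\text{ring }\RR&\text{scalars}&X_a&\KK&S\\ \hline
\rule{0pt}{2.8ex}\hat\Yim_t&\ZZ[t^{\pm1}]&V_{i,aq_i}&\hat\KK_{t,i}&\hat S_{t,i}\\
\Yim_t&\ZZ[t^{\pm1}]&A_{i,aq_i}^{-1}&\KK_{t,i}&S_{t,i}\\
\Yim&\ZZ,\text{ with }t=1&A_{i,aq_i}^{-1}&\KK_i&S_i
\end{array}$$
Linear maps and spans are taken over the scalars. Write $a^{\pm}=aq_i^{\pm2}$ and $u_a=u_{i,a}$. In all three cases,
\begin{equation}\label{shift}
u_b(mX_a)=u_b(m)-\delta_{b,a}-\delta_{b,a^+}.
\end{equation}
A monomial $m$ is \emph{$i$-dominant} if $u_a(m)\geq0$ for all $a$.

For $n\in\ZZ$, let $\tn n$ be the Laurent polynomial $(t^{2n}-1)/(t^2-1)$. Its value at $t=1$ is $n$, so it is a nonzero scalar when $n\neq0$. We have
\begin{equation}\label{add}
\tn{n+k}=\tn n+t^{2n}\tn k .
\end{equation}

\subsection{The module $\KK$ \cite{N2}, \cite{H1}}

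\begin{defi}
For an $i$-dominant monomial $m$, put
\begin{equation}\label{defE}
E_i(m)=\sum_r c_r\,mX^r,\qquad
c_r=\prod_{a\in\CC^*}\ \prod_{k=1}^{r_a}\frac{\tn{u_a(m)-k+1}}{\tn k},
\end{equation}
where $r=(r_a)_{a\in\CC^*}$ runs over the families of integers with $0\leq r_a\leq u_a(m)$, and $X^r=\prod_aX_a^{r_a}$. The span of the $E_i(m)$ is denoted by $\KK$.
\end{defi}

The factor of $c_r$ indexed by $a$ is the Gaussian binomial coefficient, written $t^{r_a(u_a(m)-r_a)}\left[\begin{smallmatrix}u_a(m)\\ r_a\end{smallmatrix}\right]_t$ in \cite{N2} and \cite{H1}. At $t=1$ we have $E_i(m)=m\prod_a(1+X_a)^{u_a(m)}$, and these elements span the ring $\KK_i$ of the introduction.

\subsection{Screening operators \cite{FR}, \cite{H1}}

Let $L=\bigoplus_{a\in\CC^*}\RR S_{i,a}$. Over the scalars, $L$ has a basis consisting of the symbols $mS_{i,a}$, with $m$ a monomial. Let $F\subset L$ be the span of the elements
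\begin{equation}\label{defF}
t^{2u_{a^+}(m)}\,mX_aS_{i,a^+}-t^2\,mS_{i,a}.
\end{equation}
By \eqref{shift}, the defining relations of $L/F$ can be written
\begin{equation}\label{rel}
mS_{i,a}=t^{2u_{a^+}(mX_a)}\,mX_aS_{i,a^+}.
\end{equation}

\begin{defi}
The screening operator $S:\RR\to L/F$ is the linear map
$$S^l:\RR\to L,\qquad S^l(m)=\sum_{a\in\CC^*}\tn{u_a(m)}\,mS_{i,a}\quad(m\text{ a monomial}),$$
followed by the projection to $L/F$.
\end{defi}

\section{The kernel of the screening operators}\label{noyau}

\subsection{The first inclusion}

\begin{prop}\label{easy}
For every $i$-dominant monomial $m$, we have $S(E_i(m))=0$.
\end{prop}

\begin{proof}
Write $n_a=u_a(m)$ and $m_r=mX^r$. By \eqref{shift}, $u_a(m_r)+r_{a^-}=n_a-r_a$. So \eqref{add} gives
$$\tn{u_a(m_r)}=\tn{n_a-r_a}-t^{2u_a(m_r)}\tn{r_{a^-}}.$$
Substituting, and replacing $a$ by $a^+$ in the second sum, we get
$$S(E_i(m))=\sum_{a,r:\ r_a<n_a}c_r\tn{n_a-r_a}\,m_rS_{i,a}\;-\sum_{a,r:\ r_a>0}c_r\tn{r_a}\,t^{2u_{a^+}(m_r)}m_rS_{i,a^+}.$$
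Match the index $(a,r)$ of the first sum with the index $(a,r')$ of the second, where $r'$ is obtained by adding $1$ to $r_a$. This is a bijection. We have $c_r\tn{n_a-r_a}=c_{r'}\tn{r'_a}$ by \eqref{defE}, and $m_{r'}=m_rX_a$. Hence matched terms cancel by \eqref{rel}.
\end{proof}

\subsection{An extremal monomial is dominant}

As $q$ has infinite order, there is a total order on $\CC^*$ with $a<a^+$ for all $a$: order the cosets of $q_i^{2\ZZ}$ arbitrarily, and each coset by the exponent of $q_i$. To a monomial $m$ we attach the finitely supported family
$$|m|=\bigl(\,|u_a(m)|\,\bigr)_{a\in\CC^*}.$$
These families are totally ordered lexicographically, that is, by their entries at the smallest index where they differ.

\begin{prop}\label{hard}
Let $x\in\Ker(S)$ be nonzero. Among the monomials occurring in $x$, choose $m$ with $|m|$ maximal. Then $m$ is $i$-dominant.
\end{prop}

\begin{proof}
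Suppose not, and let $a$ be the smallest index with $u_a(m)<0$. Since $\tn{u_a(m)}\neq0$, the symbol $mS_{i,a}$ occurs in $S^l(x)\in F$.

The relations \eqref{rel} link the symbols into disjoint paths without cycles,
$$\cdots\longrightarrow mS_{i,a}\longrightarrow mX_aS_{i,a^+}\longrightarrow mX_aX_{a^+}S_{i,a^{++}}\longrightarrow\cdots.$$
So $L/F$ is a direct sum of free modules of rank one, one for each path, and every symbol on a path is a basis of the corresponding summand. Therefore another symbol $m'S_{i,b}$ on the path of $mS_{i,a}$ occurs in $S^l(x)$. In particular $m'$ occurs in $x$. There are two cases, and in each we apply \eqref{shift}.

If $b>a$, then $m'=mX_aX_{a^+}\cdots X_{b^-}$. Thus $u_c(m')=u_c(m)$ for $c<a$, and
$$u_a(m')=u_a(m)-1<u_a(m)<0.$$

If $b<a$, then $m=m'X_bX_{b^+}\cdots X_{a^-}$. Thus $u_c(m')=u_c(m)$ for $c<b$, and by the choice of $a$,
$$u_b(m')=u_b(m)+1>u_b(m)\geq0.$$

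In both cases $|m'|>|m|$, which contradicts the choice of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{thm}\label{main}
For every simple Lie algebra $\Glie$ and every $i\in I$,
$$\Ker(\hat S_{t,i})=\hat\KK_{t,i},\qquad\Ker(S_{t,i})=\KK_{t,i},\qquad\Ker(S_i)=\KK_i.$$
\end{thm}

\begin{proof}
Proposition \ref{easy} gives $\KK\subset\Ker(S)$. Conversely, let $x\in\Ker(S)$. Define the weight of a monomial by $\wt(m)=\sum_au_a(m)$. By \eqref{shift}, $E_i(m)$ is $m$ plus terms of smaller weight. So, by subtracting multiples of the $E_i(m)$, we can remove the $i$-dominant monomials from $x$ in order of decreasing weight. The process stops because their weights are nonnegative integers. The remainder lies in $\Ker(S)$ and has no $i$-dominant monomial, so it is zero by Proposition \ref{hard}. Hence $x\in\KK$.
\end{proof}

\section{Complements}\label{compl}

In this section $\RR=\Yim_t$.

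\subsection{The operators $S'_{t,i}$}

A second normalization is considered in \cite{H1}. The operator $S'_{t,i}$ is $S^l$ followed by the projection to $L/F'$, where $F'$ is spanned by the elements
\begin{equation}\label{defF2}
t^{u_{a^+}(m)-u_a(m)}\,mX_aS_{i,a^+}-t\,mS_{i,a}.
\end{equation}
The module $\KK'_{t,i}$ is spanned by the following elements, for $m$ $i$-dominant:
$$E'_i(m)=\sum_rc_r\,t^{-\alpha(m,r)}mX^r,\qquad\alpha(m,r)=\sum_ar_a\bigl(u_a(m)+u_{a^+}(m)-r_a-r_{a^-}\bigr).$$
The next equality is stated in \cite{H1} for type $ADE$. It follows in all types by rescaling the monomials, in the spirit of the factor $t^{-d(m,m)}$ of \cite{N2}.

\begin{cor}
We have $\Ker(S'_{t,i})=\KK'_{t,i}$.
\end{cor}

\begin{proof}
Put $N(m)=\lfloor\frac12\sum_au_a(m)^2\rfloor$. Expanding $\sum_a(u_a(m)-r_a-r_{a^-})^2$ gives, for every monomial $m$,
$$N(mX^r)=N(m)-\alpha(m,r),\qquad\text{in particular}\quad N(mX_a)=N(m)-u_a(m)-u_{a^+}(m)+1.$$
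Let $\theta$ denote the linear automorphisms $m\mapsto t^{N(m)}m$ of $\Yim_t$ and $mS_{i,a}\mapsto t^{N(m)}mS_{i,a}$ of $L$. Then $S^l\theta=\theta S^l$. Moreover $\theta(E_i(m))=t^{N(m)}E'_i(m)$, and $\theta$ sends \eqref{defF} to $t^{N(m)+1}$ times \eqref{defF2}. Therefore
$$\Ker(S'_{t,i})=\theta(\Ker(S_{t,i}))=\theta(\KK_{t,i})=\KK'_{t,i}.\qedhere$$
\end{proof}

\subsection{The image of $\chi_{q,t}$ in the $ADE$ case}

Let $\Glie$ be of type $ADE$. Nakajima \cite{N2} constructs a $\ZZ[t^{\pm1}]$-linear map
$$\hat\chi_{q,t}:\Rep(U_q(\hat\Glie))\otimes\ZZ[t^{\pm1}]\to\hat\Yim_t$$
and proves that it has the following properties (Axioms 1 and 2 in Section 3 of \cite{N2}).
\begin{itemize}
\item[(a)] For every monomial $w$ in the $W_{j,a}$, the image of the corresponding standard module is $w$ plus a linear combination of monomials $wv$, where $v\neq1$ is a monomial in the $V_{j,a}$.
\item[(b)] The image of $\hat\chi_{q,t}$ is contained in $\hat\KK_{t,i}$ for every $i\in I$.
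\end{itemize}
As in \cite{H1}, put $\chi_{q,t}=\hat\Pi_t\circ\hat\chi_{q,t}$. The deduction below is the usual highest weight argument, as in \cite{FM}.

\begin{cor}
We have $\Ima(\hat\chi_{q,t})\subset\bigcap_{i\in I}\Ker(\hat S_{t,i})$ and $\Ima(\chi_{q,t})=\bigcap_{i\in I}\Ker(S_{t,i})$.
\end{cor}

\begin{proof}
Since $\hat\Pi_t(E_i(m))=E_i(\hat\Pi_t(m))$, both images lie in the corresponding intersections, by (b) and Theorem \ref{main}.

For the converse, define the height of a monomial by $h(m)=\sum_{j,a}u_{j,a}(m)\,\omega_j(2\rho^\vee)$, where the $\omega_j$ are the fundamental weights and $2\rho^\vee$ is the sum of the positive coroots. The $\omega_j(2\rho^\vee)$ are positive integers, and $h(A_{j,a})=2$. Let $x\neq0$ lie in every $\Ker(S_{t,i})=\KK_{t,i}$, and let $H$ be the largest height of a monomial of $x$.

For each $i$, write $x$ as a combination of the $E_i(m)$. As $E_i(m)$ is $m$ plus terms of smaller height, the monomials of height $H$ in $x$ are $i$-dominant. This holds for all $i$. So $H\geq0$, and each of these monomials has the form $\hat\Pi_t(w)$ with $w$ as in (a). By (a), subtracting an element of $\Ima(\chi_{q,t})$ from $x$ gives either $0$ or an element of the intersection with smaller $H$. By induction on $H$, we get $x\in\Ima(\chi_{q,t})$.
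\end{proof}

\begin{thebibliography}{9}

\bibitem{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001), 23--57; arXiv:math/9911112.

\bibitem{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. 248 (1999), 163--205; arXiv:math/9810055.

\bibitem{H1} D. Hernandez, \emph{$t$-analogues des op\'erateurs d'\'ecrantage associ\'es aux $q$-caract\`eres}, Int. Math. Res. Not. 2003, no. 8, 451--475; arXiv:math/0112223.

\bibitem{H2} D. Hernandez, \emph{Algebraic approach to $q,t$-characters}, Adv. Math. 187 (2004), 1--52; arXiv:math/0212257.

\bibitem{H3} D. Hernandez, \emph{The $t$-analogs of $q$-characters at roots of unity for quantum affine algebras and beyond}, J. Algebra 279 (2004), 514--557; arXiv:math/0305366.

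\bibitem{N1} H. Nakajima, \emph{$t$-analogue of the $q$-characters of finite dimensional representations of quantum affine algebras}, in Physics and Combinatorics (Nagoya, 2000), World Scientific, 2001; arXiv:math/0009231.

\bibitem{N2} H. Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. 160 (2004), 1057--1097; arXiv:math/0105173.

\end{thebibliography}

\end{document}
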